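\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1truein]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Gn}{\mathbf{G}_n}
\newcommand{\Gnd}{\mathcal{G}_{n,d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Canonical labelling of random regular graphs in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all $3\le d\le n^{1/2-\varepsilon}$, the random regular graph $\Gnd$ can with high probability be canonically labelled in time $O(nd)$, where the hidden constant does not depend on $d$. The algorithm uses one random seed, which is drawn in advance and kept for all inputs. This answers a question of Isaev, Makai, McKay, Pra{\l}at, Tan and Zhukovskii. For larger degrees the running time is $O(n^{1/2+\varepsilon}d^2)$. The main step finds a canonical vertex by iterating isomorphism-invariant random mappings, without evaluating any invariant at all the vertices.
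\end{abstract}

\section{Introduction}

Consider an algorithm that assigns to each $n$-vertex graph $G$ a bijection $\pi_G$ from $V(G)$ to $[n]=\{1,\ldots,n\}$. It labels $G$ {\it canonically} if the relabelled graphs $\pi_{G'}(G')$ and $\pi_G(G)$ coincide for every isomorphic copy $G'$ of $G$. Comparing outputs then decides whether any other graph is isomorphic to $G$. All graphs can be labelled canonically in quasi-polynomial time~\cite{Babai}, and almost all graphs in linear time, by a theorem of Babai, Erd\H{o}s and Selkow~\cite{BES}. The latter algorithm starts from the vertex degrees, so it does not apply to regular graphs. The same is true of colour refinement (CR), which repeatedly splits colour classes according to the numbers of neighbours of each colour.

Let $dn$ be even, and let $\Gn\sim\Gnd$ be a uniformly random $d$-regular graph on $[n]$. Isaev, Makai, McKay, Pra{\l}at, Tan and Zhukovskii~\cite{IMMPTZ} showed that, when $d\le n/2$ is large, with high probability ({\it whp}) CR separates all vertices of $\Gn$ from any non-trivial initial colouring. They obtained such a colouring by counting the triangles at every vertex. For $d\to\infty$ this gives a canonical labelling in time
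\begin{equation}\label{eq:old}
 O(\min\{n^{\omega},\,nd^2+nd\log n\}),
\end{equation}
where $\omega$ is the exponent of matrix multiplication. They asked whether time $O(nd)$ is attainable, either for all bounded degrees or for at least one growing degree. We attain it for all degrees up to $n^{1/2-\varepsilon}$. This is optimal, since the relabelled graph has $nd/2$ edges.

Graphs are given by adjacency lists, and we use the RAM model with words of $O(\log n)$ bits. Our algorithms are {\it seeded}: they are deterministic, apart from reading a sequence of $O(nd)$ independent, uniformly distributed integers called the {\it seed}. The seed is independent of the graph, and one seed serves all inputs with the given $n$ and $d$. Probabilities refer to both $\Gn$ and the seed.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a seeded algorithm with the following property. Let $3\le d=d(n)\le n^{0.95}$ and $\Gn\sim\Gnd$. The algorithm runs in time
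\[
 O\bigl(nd+n^{1/2+\varepsilon}d^2\bigr)
\]
on every $d$-regular graph on $[n]$, and whp it labels $\Gn$ canonically. The hidden constant depends only on $\varepsilon$. In particular, the running time is $O(nd)$ whenever $3\le d\le n^{1/2-\varepsilon}$.
\end{theorem}

The event in Theorem~\ref{thm:main} concerns all copies of $\Gn$ at once, including copies chosen with knowledge of the seed. By averaging we may fix the seed, which gives the following.

\begin{corollary}
Let $3\le d=d(n)\le n^{1/2-\varepsilon}$. There is a deterministic algorithm, with advice depending only on $n$ and $d$, that runs in time $O(nd)$ and whp decides correctly, for every $d$-regular graph $H$ on $[n]$, whether $H$ is isomorphic to $\Gn$.
\end{corollary}

\begin{remark}
Even with the recent bound $\omega\le 9/4$~\cite{omega}, Theorem~\ref{thm:main} improves on~\eqref{eq:old} for all $d\le n^{7/8-\varepsilon}$. We do not obtain linear time for $d\ge\sqrt n$, and we do not know how to dispense with the seed. Also, unlike the algorithm of~\cite{IMMPTZ}, ours does not recognise the exceptional graphs on which its output is not canonical. Equal outputs always certify isomorphism. No constants have been optimised.
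\end{remark}

\paragraph{Related work.}
For small $d$, Bollob\'as~\cite{Bol} showed that whp each vertex of $\Gn$ is identified by the sizes of the spheres in a ball of about $n^{1/2+\varepsilon}$ vertices around it. This gives a canonical labelling in time $O(n^{3/2+\varepsilon})$. Mossel and Sun~\cite{MS} determined the radius needed for balls to be non-isomorphic, and Goldreich and Wigderson~\cite{GW} studied graphs whose vertices can be identified by few queries. The vertex names in Section~\ref{sc:root-sparse} are a variant of those of Bollob\'as. Ku\v{c}era~\cite{Kucera} announced average time $O(nd)$ for constant $d$. The authors of~\cite{IMMPTZ} could not verify that claim, and posed their question in response to it. Anders and Schweitzer~\cite{AS} used the birthday paradox to speed up isomorphism testing. On a random regular graph their test makes about $\sqrt n$ runs of CR, and it does not produce a canonical labelling.

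Following a random mapping until it cycles is Pollard's rho method~\cite{Pollard}. In the distributed discrete logarithm protocols of Boyle, Gilboa and Ishai~\cite{BGI} and of Dinur, Keller and Klein~\cite{DKK}, parties with a shared hash function reach a common element without communicating. Composing random mappings until all trajectories merge is familiar from the work of Propp and Wilson~\cite{PW}. We borrow all three ideas. Our task is to construct such mappings from the structure of $\Gn$ alone, and to make them cheap enough that a whole trajectory costs no more than reading the graph.

\paragraph{Proof strategy.}
Call a procedure {\it invariant} if, for every fixed seed, its output commutes with isomorphisms and does not depend on the order of the adjacency lists. Throughout the paper, $\delta=10^{-6}$. The first step is to reach the same vertex from every starting point.

\begin{theorem}\label{thm:root}
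Let $\varepsilon>0$, $3\le d\le n^{0.95}$ and $\Gn\sim\Gnd$. There is an invariant seeded algorithm that takes a graph and a starting vertex, and whp returns the same vertex of $\Gn$ for all $n$ starting vertices. Whp all these runs take time $O(n\sqrt{\log d})$ if $d\le n^\delta$, and time $o(nd)+O(n^{1/2+\varepsilon}d^2)$ otherwise.
\end{theorem}

The second step extends one vertex to a labelling.

\begin{theorem}\label{thm:complete}
Let $3\le d\le n^{0.95}$ and $\Gn\sim\Gnd$. There is an invariant seeded algorithm with the following property. Given $\Gn$ and a vertex that may depend on $\Gn$ but not on the seed of this algorithm, whp it returns an ordering of all vertices in time $O(nd)$.
\end{theorem}

The time bounds in both theorems hold for every numbering of the vertices and every order of the lists. To deduce Theorem~\ref{thm:main}, run the first algorithm from vertex $1$ and pass its output to the second, using independent seeds. If the time limit is exceeded or a subroutine gets stuck, return the identity. If $\varphi:G'\to\Gn$ is an isomorphism, then the run on $G'$ mirrors the run on $\Gn$ from $\varphi(1)$. Hence whp all copies give the same relabelled graph.

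To prove Theorem~\ref{thm:root}, we compute from the surroundings of a vertex a unique invariant name for it and an invariant ordering of its neighbours. We hash the name to a random string, and read the string as directions for a walk. The map taking a vertex to the end of its walk is invariant, and is distributed almost exactly as a uniformly random mapping. Its trajectories reach a cycle after about $\sqrt n$ steps, and a few such mappings merge all trajectories.

In general this is still too slow, so we confine the mappings to smaller sets. In the {\it dense case} $d>n^\delta$ we use, when necessary, vertices that lie on unusually many short cycles. In the {\it sparse case} $d\le n^\delta$ we use one vertex from each cycle of a certain length $2m=\Theta(\log n/\log d)$. Such a cycle can be discovered from any of its $2m$ vertices, but counts only once in the birthday paradox. This saves a factor $\sqrt m$, which is what makes the time linear for bounded $d$.

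\paragraph{Organisation.}
Section~\ref{sc:pre} contains the tools, including the analysis of random mappings. Theorem~\ref{thm:root} is proved in Sections~\ref{sc:root-dense} and~\ref{sc:root-sparse}, and Theorem~\ref{thm:complete} in Sections~\ref{sc:complete-dense} and~\ref{sc:complete-sparse}. The proof of an expansion lemma is postponed to Section~\ref{sc:expansion}.

\paragraph{Notation.}
For a vertex or a set of vertices $U$, let $S_r(U)$ and $B_r(U)$ be the sets of vertices at distance exactly $r$ and at most $r$ from $U$. Both are empty for $r<0$. We put $N(v)=S_1(v)$. The number of edges inside $U$ is $e(U)$, and the number between disjoint sets $U,V$ is $e(U,V)$. The symbol $\tO$ hides a fixed power of $\log n$, and $n$ is always large. Local searches use scratch arrays that are initialised once, in time $O(n)$, and cleaned after each use.

\section{Preliminaries}\label{sc:pre}

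We use the inequalities of Chernoff and McDiarmid. We also use that $k$ strings of total length $L$ over the alphabet $[s]$ can be sorted lexicographically in time $O(k+L+s)$~\cite[Section~3.2]{AHU}.

\subsection{Known Properties of Random Regular Graphs}

Let $\lambda(G)$ be the second largest absolute value of an adjacency eigenvalue of $G$.

\begin{theorem}[\cite{BFSU,Friedman,TY}]\label{thm:lambda}
For $3\le d\le n/2$, whp $\lambda(\Gn)=O(\sqrt d)$. For fixed $d\ge3$, whp $\lambda(\Gn)\le2\sqrt{d-1}+o(1)$.
\end{theorem}

By passing to subsequences on which $d$ is constant or tends to infinity, we see that whp $\lambda(\Gn)\le0.95d$ throughout our range.

\begin{theorem}[\cite{MWW}]\label{thm:cycles}
Let $d,g\ge3$ satisfy $(d-1)^{2g-1}=o(n)$. The numbers of cycles of lengths $i=3,\ldots,g$ in $\Gn$ are jointly within total variation distance $o(1)$ of independent Poisson variables with means $(d-1)^i/(2i)$.
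\end{theorem}

\begin{theorem}[{\cite[Theorem~1]{IMMPTZ}}]\label{thm:CR}
There is a constant $d_0$ such that, for $d_0\le d\le n/2$, whp the following holds. From every non-trivial $2$-colouring of $\Gn$, CR gives all vertices different colours within $2\diam(\Gn)+3$ rounds.
\end{theorem}

\subsection{Switchings and Anti-concentration}

Let $u,w$ be distinct non-adjacent vertices of a $d$-regular graph. Choose $x\in N(u)$, $y\in N(w)$ and an ordered edge $(x',y')$ with $x',y'\notin\{u,w,x,y\}$, $x'\notin N(x)$ and $y'\notin N(y)$. The switching
\begin{equation}\label{eq:switch}
 ux,\ wy,\ x'y'\ \longmapsto\ uw,\ xx',\ yy'
\end{equation}
gives another simple $d$-regular graph, even if $x=y$. We say that it {\it inserts} $uw$. For given $(u,w)$, at most $(dn)^2$ switchings lead to any one graph. The next lemma is a standard application of the switching method~\cite{McKay}. For a graph $H$, put $r_H(x)=d-\deg_H(x)$.

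\begin{lemma}\label{lem:odds}
Let $W\subseteq[n]$ and suppose that $\xi:=(|W|+d)/n\le1/20$. Let $H$ be a graph on $W$ with maximum degree at most $d$, and let $uw$ be a non-edge of $H$. Then
\[
 \PP(\Gn[W]=H+uw)=\alpha\,\frac{r_H(u)r_H(w)}{dn}\,\PP(\Gn[W]=H)
\]
for some $\alpha\in[1-4\xi,(1-4\xi)^{-2}]$. Consequently, every graph $F$ on $W$ satisfies
\begin{equation}\label{eq:inclusion}
 \PP(F\subseteq\Gn)\le(2d/n)^{|E(F)|}.
\end{equation}
\end{lemma}

\begin{proof}
Count the switchings that insert $uw$ and have $x,y,x',y'\notin W$. A graph inducing $H$ on $W$ has $r_H(u)r_H(w)$ choices of $(x,y)$, and then between $(1-4\xi)dn$ and $dn$ choices of $(x',y')$. In a graph inducing $H+uw$, we can reverse the switching using any two disjoint ordered edges $(x,x')$, $(y,y')$ outside $W$ for which $ux$, $wy$ and $x'y'$ are non-edges. So there are between $(1-4\xi)^2(dn)^2$ and $(dn)^2$ reverse switchings. This proves the first assertion. It follows that a pair in $W$ is an edge with probability at most $2d/n$, conditionally on all other pairs in $W$. This gives~\eqref{eq:inclusion}.
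\end{proof}

\begin{lemma}\label{lem:anti}
Let $\xi=(|W|+d)/n=o(1)$, and let $Q$ be a set of pairs in $W$. Condition on an event $\Gn[W]\setminus Q=H$ of positive probability. Put
\[
 Z=|E(\Gn)\cap Q|,\qquad \mu=\frac1{dn}\sum_{uw\in Q}r_H(u)r_H(w).
\]
Then $\max_k\PP(Z=k)$ is at most $1-\min\{\mu,1\}/4$, and is also $O(\mu^{-1/2}+\xi)$.
\end{lemma}

\begin{proof}
Write $p_k=\PP(Z=k)$. Adding an edge of $Q$ to a graph $H'$ decreases $\sum_{uw\in Q\setminus H'}r_{H'}(u)r_{H'}(w)$ by at most $d^2+2d|W|\le2\xi dn$. Summing Lemma~\ref{lem:odds} over all extensions of $H$ by $k$ edges of $Q$, and over one further pair of $Q$, we get
\[
 (k+1)p_{k+1}=\bigl(\mu+O(\xi(\mu+k))\bigr)p_k .
\]
Let $k$ maximise $p_k$. Either $k=0$ or $p_k\ge p_{k-1}$, so $k\le(1+O(\xi))\mu$. Hence, for $0\le j\le\mu$,
\[
 p_{k+j+1}\ge\frac{(1-O(\xi))\mu}{\mu+j+1}\,p_{k+j}.
\]
Taking $j=0$ gives $p_{k+1}\ge p_k\min\{\mu,1\}/3$, which implies the first bound. We also get $p_{k+j}\ge p_k/2$ for all $0\le j\le c\min\{\sqrt\mu,1/\xi\}$, where $c>0$ is a small constant. This implies the second bound.
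\end{proof}

We shall apply Lemma~\ref{lem:anti} after an adaptive exploration that reveals the neighbourhoods of the vertices in a set $S$, and possibly the status of some further pairs. The set $W$ will contain all vertices met, and $Q$ will consist of unrevealed pairs in $W\setminus S$. Every $d$-regular graph that agrees with $\Gn$ on the pairs in $W$ outside $Q$ produces the same exploration, because each vertex of $S$ already has $d$ neighbours in $W$. Thus, once those pairs are revealed, the conditioning is exactly of the form required by the lemma.

\subsection{Random Mappings}

A {\it naming scheme} is an invariant deterministic procedure that takes a vertex $v$ and tries to return a sequence of integers, called the {\it name} of $v$, and an ordering of $N(v)$. It {\it works} on $G$ if it succeeds for every $v$ and all the names are distinct. Names are compared lexicographically.

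Suppose that a naming scheme works on $G$ and that $\lambda(G)\le0.95d$. A {\it jump} from $v$ is a walk with $L=\lceil200\ln n\rceil$ steps, directed by a string $\rho\in[d]^L$: step $i$ goes to the $\rho_i$-th neighbour of the current vertex. Jumps are invariant. If $\rho$ is uniformly random, then the end of the jump is within total variation distance $\sqrt n\cdot0.95^L\le n^{-9}$ of a uniformly random vertex.

Let $X\subseteq V(G)$. An {\it $(X,p)$-sampler} is an invariant procedure that takes a vertex $v$ and a string of $\tO(1)$ random elements of $[d]$, and returns a vertex or `failure'. We require a distribution $\nu$ on $X\cup\{\text{failure}\}$ with $\nu(X)\ge p$ such that, for every $v$, the output is within total variation distance $n^{-8}$ of $\nu$. For example, a jump is a $(V(G),1)$-sampler.

\begin{lemma}\label{lem:rho}
Let $\tau\ge n^\delta$, $p\ge1/n$ and $\ln n\le M\le n$. Suppose that a naming scheme works on $G$ in time $\tau$, with names of at most $\sqrt\tau$ words. Suppose also that there is an $(X,p)$-sampler running in time $\tau$, where $|X|\le M$. Then there is an invariant algorithm, with a seed of length $\tO(M/p+\sqrt\tau)$, that whp over the seed returns the same vertex from every starting vertex, always in time
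\[
 O\bigl(n+\tau p^{-1}\sqrt{M\log n}\bigr).
\]
The algorithm is given $M$ and $p$, but not $X$.
\end{lemma}

\begin{proof}
Put $K=\lceil5\ln\ln n\rceil$ and $R=\lceil5p^{-1}\ln n\rceil$. To every vertex $x$ and every $i\in\{0,\ldots,K\}$ we attach $R$ strings for the sampler, computed from the name of $x$ and the seed as follows.

The seed contains $\lceil2\log_2n\rceil$ independent universal hash functions on names~\cite{CW}, each with $O(M)$ values and collision probability at most $1/(2M)$. For each function it contains a table, indexed by the values, whose cells hold $(K+1)R$ random strings each. The strings of $x$ are the coordinatewise sums modulo $d$ of the cells to which its name hashes, and they are computed on demand. With probability at least $1-1/n$, every $x\in X$ hashes to some cell used by no other vertex of $X$. Given such hash functions, the strings of the vertices of $X$ are independent and uniform.

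Let $F_i(x)$ be the first successful output when the sampler is run from $x$ with the $R$ strings attached to $(x,i)$. The algorithm first runs the sampler from the starting vertex until it succeeds, using $R$ separate strings from the seed. Then it performs stages $i=0,\ldots,K$. In stage $i$ it iterates $F_i$ until a vertex repeats, and moves to the vertex with the smallest name on the cycle found. It returns its final position.

The initial move fails to reach $X$ with probability at most $(1-p)^R+Rn^{-8}=o(1/n)$, so whp it reaches $X$ from every start. Whp we can couple all the at most $n^4$ trials attached to $X$ so that they equal independent samples from $\nu$. Extend each sequence of $R$ samples to an infinite one; whp every sequence has a success among its first $R$ terms. We may therefore assume that the $F_i(x)$, for $x\in X$, are independent with the common law $\nu_0=\nu(\,\cdot\mid X)$. The numbers of trials that they need are independent geometric variables with parameter at least $p$, and are independent of the values $F_i(x)$. Each mapping $F=F_i$ has three properties.

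(i) {\it The vertices $x,F(x),\ldots,F^t(x)$ are distinct with probability at most $e^{-t(t-1)/(2M)}$.} Indeed, this requires $t$ independent samples from $\nu_0$ to be distinct. By Maclaurin's inequality, that is most likely for the uniform distribution on $M$ points.

(ii) {\it The expected number of cycles is at most $1+\ln n$.} The expected number of length $j$ is $j^{-1}\sum\nu_0(x_1)\cdots\nu_0(x_j)\le1/j$, where the sum is over sequences of distinct vertices.

(iii) {\it Any two given vertices $x,x'\in X$ lead to the same cycle with probability at least $1/2$.} Suppose that they lead to different cycles, which they enter at $y$ and $y'$. Exchange the values of $F$ at the cyclic predecessors of $y$ and $y'$. This merges the two cycles and preserves the probability $\prod_z\nu_0(F(z))$ of the mapping. The trajectories still enter the merged cycle at $y$ and $y'$, so $F$ can be recovered. The operation is therefore injective, which proves (iii).

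By (ii), whp at most $\ln^2n$ positions are possible after stage $0$. By (iii), they have all merged after stage $K$ with probability at least $1-2^{-K}\ln^2n=1-o(1)$.

By (i) and a union bound over $X$, whp stage $0$ always takes $O(\sqrt{M\log n})$ steps. For $i\ge1$ there are at most $\ln^2n$ possible starting positions, and they are independent of $F_i$. So whp each later stage always takes $O(\sqrt{M\log\log n})$ steps. Every run thus evaluates at most $t=O(\sqrt{M\log n})$ values, all at distinct pairs $(x,i)$. Given the mappings, Chernoff's bound shows that these evaluations need more than $\lceil8(t+\ln n)/p\rceil$ trials with probability at most $n^{-2}$. Each trial takes time $O(\tau)$, including the hashing. A union bound over the starting vertices finishes the proof.
\end{proof}

\subsection{Expansion Properties}

In the sparse case $3\le d\le n^\delta$ we write
\begin{equation}\label{eq:m}
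 b=d-1,\qquad m=\left\lfloor\frac{\ln n}{1000\ln d}\right\rfloor .
\end{equation}
Then $m\ge1000$. Since $b\ge d^{0.63}$, we have $n^{1/2000}\le b^m\le d^m\le n^{1/1000}$. Also, $|B_r(v)|\le3b^r$ for all $v$ and $r$. The following lemma is proved in Section~\ref{sc:expansion}.

\begin{lemma}\label{lem:expansion}
There is an absolute constant $c>0$ such that, for $3\le d\le n^\delta$, whp $\Gn$ has the following properties.
\begin{itemize}
\item[(E1)] If $|U|<8m$, then $e(U)\le|U|$. If $|U|\le n/d^{50}$, then $e(U)\le1.1|U|$.
\item[(E2)] If $|U|b^r\le n^{0.8}$, then $|B_r(U)|\ge c|U|b^r$.
\item[(E3)] If $u\ne v$, $r\ge m$ and $b^r\le n^{0.8}$, then $|S_r(v)\setminus B_r(u)|\ge b^{r-5}/2$.
\item[(E4)] If, in addition to the assumptions of (E3), $B_m(v)$ induces a tree, then
\[
 |S_r(v)\setminus B_r(u)|\ge\bigl(1-b^{-\dist(u,v)/2}-n^{-1/5000}\bigr)db^{r-1}.
\]
\end{itemize}
\end{lemma}

\section{Proof of Theorem~\ref{thm:root}: Dense Case}\label{sc:root-dense}

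Let $n^\delta<d\le n^{0.95}$. We may assume that $\varepsilon\le1/10$, and we put $\gamma=\varepsilon/10$. Let $\ell$ be the smallest integer such that
\[
 \theta:=d^{\ell-1}/n\ge d^{-\gamma},
\]
and put $\sigma=\max\{1,1/\theta\}\le d^\gamma$. Then $3\le\ell=O(1)$, and $\theta$ is roughly the expected number of $\ell$-cycles through an edge. Considering the cases $\theta\ge1$ and $\theta<1$ separately gives
\begin{equation}\label{eq:slack}
 \sigma^9\theta\le d^{1-\gamma}.
\end{equation}
We also put $h=\lfloor\ell/2\rfloor$ and $q=\lceil\ell/2\rceil-1$, so that $h+q=\ell-1$ and $1\le q\le h\le\ell-2$.

\subsection{Paths and Cycles}

\begin{lemma}\label{lem:thin}
Let $\Lambda$ be a sufficiently large fixed power of $\ln n$, and let $\kappa=\Lambda\sigma\theta$. With probability $1-n^{-\omega(1)}$ the following holds. Any two distinct vertices of $\Gn$ are joined by at most $\Lambda$ paths of length at most $\ell-2$, and by at most $\kappa$ paths of length at most $\ell-1$. Moreover, every vertex lies on at most $\kappa$ cycles of length $\ell-1$.
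\end{lemma}

\begin{proof}
Put $t_j=\lceil\ln n\rceil$ for $2\le j\le\ell-2$, and $t_{\ell-1}=\lceil\sigma\theta\ln n\rceil$. By~\eqref{eq:inclusion}, the probability that some two vertices are joined by $t_j$ internally disjoint paths of length $j$ is at most
\[
 n^2\,\frac{(2^jd^j/n)^{t_j}}{t_j!}\le n^2\left(\frac{e2^\ell}{\ln n}\right)^{\ln n}=n^{-\omega(1)}.
\]
Suppose that this happens for no $j$, and let $P_j$ be the largest number of paths of length $j$ between two vertices. Each such path contains an internal vertex of a maximal internally disjoint family. Hence $P_j\le jt_j\sum_{i=1}^{j-1}P_iP_{j-i}$, and the bounds for paths follow by induction from $P_1=1$. When $\ell\ge4$, the same argument applies to $(\ell-1)$-cycles, viewed as paths whose two ends coincide.
\end{proof}

Call a $d$-regular graph {\it thin} if it has these properties, and put $a=\lceil\sigma\Lambda^4\rceil$. By~\eqref{eq:slack}, $a^2\kappa=o(d)$. In a thin graph, for every vertex $y$ and every $j\le h$,
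\begin{equation}\label{eq:few}
 \text{a vertex $w\notin B_{j-1}(y)$ has at most $\kappa$ neighbours in $B_j(y)$.}
\end{equation}
Indeed, a shortest path from $y$ to such a neighbour avoids $w$, and so extends to a path from $y$ to $w$ of length at most $\ell-1$.

\begin{lemma}\label{lem:avoid}
Let $x$ be a vertex of a thin graph, and let $0\le i\le h$. Consider at most $3a^2$ balls $B_j(y)$, each satisfying $j\le h$ and $\dist(x,y)>j-i$. Then at least $d^i/(2\Lambda)$ vertices of $S_i(x)$ lie in none of these balls.
\end{lemma}

\begin{proof}
Add $B_{i-1}(x)$ to the collection. Build a walk $x=x_0,\ldots,x_i$ such that $x_t\notin B_{j-i+t}(y)$ for every $t$ and every ball $B_j(y)$ in the collection. The condition holds for $t=0$. By~\eqref{eq:few}, each step has at least $d-(3a^2+1)\kappa=(1-o(1))d$ choices. These walks are shortest paths, so at most $\Lambda$ of them have the same end.
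\end{proof}

Let $c_v(u)$ be the number of $\ell$-cycles through the edge $vu$. For $\ell\ge4$, let $c(u)$ be the number of $(\ell-1)$-cycles through the vertex $u$. The next lemma says that the upper tails of these counts do not drop too abruptly. It allows us to select invariant sets of roughly prescribed size.

\begin{lemma}\label{lem:tails}
Whp the following statements hold for every integer $k\ge0$.
\begin{itemize}
\item[(i)] For every $v$, if at least $a^2$ neighbours $u$ of $v$ have $c_v(u)\ge k$, then at least $a$ have $c_v(u)\ge k+1$.
\item[(ii)] If $\ell\ge4$ and at least $an/d$ vertices $u$ have $c(u)\ge k$, then at least $n/d$ have $c(u)\ge k+1$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat both statements together. For (i), fix $v$, and put $I=N(v)$, $f=c_v$ and $s=a$. We then use only switchings that do not involve $v$. For (ii), put $I=[n]$, $f=c$ and $s=n/d$. In both cases $s\ge\Lambda^4$, and $f\le\kappa$ in a thin graph. So we may fix $k\le\kappa$. Let $n_j=|\{u\in I:f(u)\ge j\}|$.

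In a thin graph, an edge not containing $v$ lies on at most $\Lambda^2$ cycles of length $\ell$ through $v$, since such a cycle joins $v$ to both ends of the edge by paths of length at most $\ell-2$. Also, any edge lies on at most $\Lambda$ cycles of length $\ell-1$. Hence a switching between thin graphs changes at most $\Delta=6\ell\Lambda^2$ values of $f$.

Put $t=\lceil\ln n\rceil$, so that $t\Delta\le s$. For $0\le i\le t$, let $\mathcal A_i$ be the set of thin graphs with
\[
 n_k\ge as-i\Delta\qquad\text{and}\qquad n_{k+1}\le s+i\Delta .
\]
It suffices to prove that $\PP(\Gn\in\mathcal A_0)=n^{-\omega(1)}$.

Take a graph in $\mathcal A_i$, where $i<t$. There are at least $as/2$ vertices $u\in I$ with $f(u)=k$. For such a vertex, consider the paths of length $\ell-2$ that start at $v$ and avoid $u$ in case (i), or that start at $u$ in case (ii). There are at least $(d-\ell)^{\ell-2}$ of them, and at most $2k=o(d)$ end in $N(u)$. So at least $d^{\ell-2}/(2\Lambda)$ vertices $w\notin N(u)$ are ends of such paths. Fix a path $P$ for each $w$.

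Insert $uw$ by a switching that deletes no edge of $P$ and no edge of the $k$ cycles counted by $f(u)$. Only $o(d)$ choices of $x$ and of $y$, and $O(d^2)$ choices of $(x',y')$, are excluded in~\eqref{eq:switch}. So there are at least $d^3n/2$ such switchings. Afterwards $f(u)\ge k+1$, and $uw$ lies on a cycle counted by $f(u)$.

If the new graph is thin, it belongs to $\mathcal A_{i+1}$. It then arises from at most $2s$ choices of $u$, at most $2\kappa$ choices of $w$, and at most $(dn)^2$ choices of the other vertices. A graph that is not thin arises at most $n^6$ times. Since
\[
 \frac{2s\cdot2\kappa\cdot(dn)^2}{(as/2)\cdot(d^{\ell-2}/(2\Lambda))\cdot(d^3n/2)}=\frac{32\Lambda\kappa}{a\theta}\le\frac{32}{\Lambda^2},
\]
we obtain $\PP(\Gn\in\mathcal A_i)\le32\Lambda^{-2}\,\PP(\Gn\in\mathcal A_{i+1})+n^{-\omega(1)}$. Iterating $t$ times proves the lemma.
\end{proof}

\subsection{A Naming Scheme}

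For a vertex $v$, let $k$ be the largest integer such that at least $a^2$ neighbours $u$ have $c_v(u)\ge k$, and put
\[
 \Gamma(v)=\{u\in N(v):c_v(u)>k\}.
\]
Always $|\Gamma(v)|<a^2$. Call a graph {\it typical} if it is thin and $|\Gamma(v)|\ge a$ for every $v$. By Lemmas~\ref{lem:thin} and~\ref{lem:tails}, whp $\Gn$ is typical. For $z\in\Gamma(v)$ and $u\in N(v)\setminus\Gamma(v)$, define
\[
 A_z=S_q(z)\setminus B_q\bigl(\{v\}\cup(\Gamma(v)\setminus\{z\})\bigr),\qquad
 C=S_h(v)\setminus B_{h-1}(\Gamma(v)),\qquad C_u=C\cap B_{h-1}(u).
\]
The sets $A_z$ are pairwise disjoint subsets of $S_{q+1}(v)$. They are also disjoint from $C$: for even $\ell$ they lie in $B_{h-1}(\Gamma(v))$, and for odd $\ell$ they lie in $S_{h+1}(v)$.

The name of $v$ is the sorted list of the numbers $e(A_z,C)$, for $z\in\Gamma(v)$. To order $N(v)$, first list the vertices of $\Gamma(v)$ in the order of their own names. Then list the other neighbours $u$ in the lexicographic order of the vectors $(e(A_z,C_u))_{z\in\Gamma(v)}$.

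\begin{lemma}\label{lem:names-dense}
Whp this naming scheme works on $\Gn$ in time $\tO(\sigma^4d^{q+1})$.
\end{lemma}

\begin{proof}
We first bound the time on a thin graph. List the paths of lengths $h$ and $q+1$ from $v$, and match those with a common end. Each vertex is the end of at most $\Lambda$ paths of length $h$. So we find all $\ell$-cycles through $v$, and hence $\Gamma(v)$, in time $\tO(d^{q+1})$. Each vertex lies in at most $\Lambda$ sets $C_u$. Breadth-first searches and a scan of the adjacency lists of the sets $A_z$ therefore give all the edge counts in time $\tO(a^2d^{q+1})$. We repeat this for each vertex of $\Gamma(v)$ to obtain its name. The total time is $\tO(a^4d^{q+1})$, as claimed.

Two kinds of event must be excluded:
\begin{itemize}
\item[(a)] distinct vertices $v,v'$ have the same name;
\item[(b)] distinct vertices $u,u'\in N(v)\setminus\Gamma(v)$ have the same vector.
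\end{itemize}
Fix the vertices involved, and put $v'=v$ in case (b). It suffices to show that, with probability $1-n^{-\omega(1)}$, either $\Gn$ is not typical or the event does not occur.

Reveal the neighbourhoods of all vertices in $B_{h-1}(\{v,v'\})$. If $\ell$ is odd, reveal also all pairs inside $B_h(\{v,v'\})$. This determines the $\ell$-cycles through $v$ and through $v'$, and hence the set $\Gamma^*=\Gamma(v)\cup\Gamma(v')$. In case (b) we may assume that $u,u'\in N(v)\setminus\Gamma(v)$. Next reveal the neighbourhoods of all vertices in $B_{q-1}(\Gamma^*)$. Put
\[
 S=B_{h-1}(\{v,v'\})\cup B_{q-1}(\Gamma^*),\qquad W=B_h(\{v,v'\})\cup B_q(\Gamma^*).
\]
Then $\xi=(|W|+d)/n=O(a^2\theta/d)$. All the sets used by the scheme at $v$ and at $v'$ are now known subsets of $W$. Below, $A_z$, $C$ and $C_u$ refer to $v$. We define disjoint sets of pairs $Q_z$ as follows.
\begin{itemize}
\item In case (a), for $z\in\Gamma(v)$ with $\dist(z,v')>h-q$, let $Q_z$ consist of the pairs between $A_z\setminus B_h(v')$ and $C\setminus B_h(v')$.
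\item In case (b), for $z\in\Gamma(v)$, let $Q_z$ consist of the pairs between $A_z$ and $C_u\setminus B_{h-1}(u')$.
\end{itemize}
These pairs avoid $S$. If $\ell$ is odd, each of them has an end outside $B_h(\{v,v'\})$. So none has been revealed.

Suppose that $\Gn$ is typical. The distance condition in case (a) excludes only $v'$ and, if $\ell$ is even, the at most $\Lambda$ common neighbours of $v$ and $v'$. So there are at least $a/2$ sets $Q_z$. Apply Lemma~\ref{lem:avoid} with $(x,i)=(z,q)$ to the first side of $Q_z$. Apply it to the second side with $(x,i)=(v,h)$ in case (a), and with $(x,i)=(u,h-1)$ in case (b); in the latter case the balls have radius $h-1$ and centres in $\{v,u'\}\cup\Gamma(v)$. This gives
\[
 |Q_z|\ge\frac{d^{\ell-1}}{4\Lambda^2}\quad\text{in case (a)},\qquad
 |Q_z|\ge\frac{d^{\ell-2}}{4\Lambda^2}\quad\text{in case (b)}.
\]
The number and sizes of the sets $Q_z$ are determined by the exploration, so we may discard all outcomes that violate these bounds.

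Reveal all pairs in $W$ outside $\bigcup_zQ_z$, and let $Z_z=|E(\Gn)\cap Q_z|$. In case (a), the name of $v'$ is now known, since every edge it counts meets $B_h(v')$. Each difference $e(A_z,C)-Z_z$ is also known. In case (b), both $e(A_z,C_{u'})$ and $e(A_z,C_u)-Z_z$ are known. Thus our event forces each $Z_z$ into a known set, which has fewer than $a^2$ elements in case (a) and one element in case (b).

Fix $z$, and condition further on the pairs in all $Q_{z'}$ with $z'\ne z$. By~\eqref{eq:few}, in a thin graph a vertex outside $S$ has at most $(2+2a^2)\kappa<d/2$ neighbours in $W$. So either the conditioning already shows that $\Gn$ is not thin, or Lemma~\ref{lem:anti} applies with $\mu\ge|Q_z|d/(4n)$. Suppose the latter. In case (a) we have $\mu\ge\theta d/(16\Lambda^2)\ge d^{0.9}$, so $Z_z$ lies in its prescribed set with probability
\[
 O\bigl(a^2d^{-0.45}+a^4\theta/d\bigr)=o(1),
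\]
by~\eqref{eq:slack}. In case (b) we have $\mu\ge\theta/(16\Lambda^2)$. In both cases the probability is at most $1-1/(64\sigma\Lambda^2)$. Apply this to one $z$ after another, and average over the exploration. The probability that $\Gn$ is typical and the event occurs is at most
\[
 \left(1-\frac1{64\sigma\Lambda^2}\right)^{a/2}+a^2\,\PP(\Gn\text{ is not thin})\le e^{-\Lambda^2/128}+n^{-\omega(1)}=n^{-\omega(1)}.\qedhere
\]
\end{proof}

\subsection{Finding the Vertex}

Assume the conclusions of Theorem~\ref{thm:lambda} and Lemmas~\ref{lem:thin}, \ref{lem:tails} and~\ref{lem:names-dense}. We apply Lemma~\ref{lem:rho} with $p=1$ and $\tau=\tO(\sigma^4d^{q+1})$. Names have fewer than $a^2\le d$ entries, and the seed has length $\tO(n)=O(nd)$.

Suppose first that $\ell=3$ or $\ell$ is even. We use a single jump as the sampler, with $M=n$. Apart from the term $O(n)$, the time is $\tO(\sigma^4d^{q+1}\sqrt n)$. For $\ell=3$ this is $O(n^{1/2+\varepsilon}d^2)$. For even $\ell$ we have $d^{q+1}=\sqrt{\theta nd}$, so by~\eqref{eq:slack} it is $\tO(n\sqrt{\sigma^8\theta d})=o(nd)$.

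Now let $\ell\ge5$ be odd, so that $d^{q+1}=d\sqrt{\theta n}$. Let $k$ be the largest integer for which $X=\{u:c(u)\ge k\}$ has at least $n/d$ elements. By Lemma~\ref{lem:tails}(ii), $|X|<M:=an/d$. If $A$ is the adjacency matrix, then
\[
 \|A\mathbf 1_X\|_2^2\le d^2|X|^2/n+\lambda^2|X|=O(d^2|X|^2/n).
\]
The entries of $A\mathbf 1_X$ sum to $d|X|$. By the Cauchy--Schwarz inequality, $\Omega(n)$ vertices therefore have a neighbour in $X$.

The sampler makes $\lceil\ln^2n\rceil$ independent jumps, and lists the neighbours of their ends, by the index of the jump and then by the ordering from the naming scheme. It returns the first listed vertex that maximises $c$. If the ends were exactly uniform, the law of the output would not depend on the starting vertex, and the output would lie in $X$ with probability $1-n^{-\omega(1)}$. So this is an $(X,1)$-sampler, and it does not need to know $k$. One value $c(u)$ is computed in time $\tO(d^q)$ by matching paths of length $q$ from $u$. Hence the sampler runs in time $\tO(\sigma^4d^{q+1})$, and Lemma~\ref{lem:rho} gives total time
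\[
 \tO\bigl(\sqrt{\sigma n/d}\cdot\sigma^4d\sqrt{\theta n}\bigr)=\tO\bigl(n\sqrt{\sigma^9\theta d}\bigr)=o(nd).
\]
This proves Theorem~\ref{thm:root} in the dense case.\qed

\section{Proof of Theorem~\ref{thm:root}: Sparse Case}\label{sc:root-sparse}

Let $3\le d\le n^\delta$, and recall $b$ and $m$ from~\eqref{eq:m}.

\subsection{A Naming Scheme}

Let $I=\{i\in\mathbb N:n^{0.55}\le b^i\le n^{0.6}\}$, and note that $|I|\ge100$. The name of $v$ is the sequence $(e(B_i(v)))_{i\in I}$, and the neighbours of $v$ are ordered by their names. One name takes time $O(dn^{0.6})$ to compute, so a jump takes time $O(n^{0.61})$.

\begin{lemma}\label{lem:names-sparse}
Whp this naming scheme works on $\Gn$.
\end{lemma}

\begin{proof}
Fix $u\ne v$ and $i\in I$. Reveal the neighbourhoods of the vertices in $B_{i-1}(\{u,v\})$. Let $W=B_i(\{u,v\})$, and let $Q$ be the set of pairs inside $T=S_i(v)\setminus B_i(u)$. Reveal $H=\Gn[W]\setminus Q$, and let $\mu_i$ be the parameter from Lemma~\ref{lem:anti}. Both $e(B_i(u))$ and $e(B_i(v))-e(T)$ are now known.

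Let $\mathcal B_i$ be the event that $\mu_i\ge n^{0.09}$ and $e(B_i(u))=e(B_i(v))$. The revealed information determines $\mathcal B_j$ for all $j<i$. By Lemma~\ref{lem:anti}, with $\xi=O(n^{-0.4})$, the conditional probability of $\mathcal B_i$ is at most $n^{-0.04}$. Hence $\PP(\bigcap_{i\in I}\mathcal B_i)\le n^{-4}$.

Every vertex of $S_{i+1}(v)\setminus B_{i+1}(u)$ lies outside $W$ and has a neighbour in $T$. So (E3) implies that $s:=\sum_{x\in T}r_H(x)\ge b^{i-4}/2$, and then $\mu_i\ge s(s-d)/(2dn)\ge n^{0.09}$. Thus, if (E3) holds and $u,v$ have the same name, all the events $\mathcal B_i$ occur. A union bound over $u$ and $v$ completes the proof.
\end{proof}

\subsection{Finding the Vertex}

Assume the conclusions of Theorem~\ref{thm:lambda} and Lemmas~\ref{lem:expansion} and~\ref{lem:names-sparse}. By Theorem~\ref{thm:cycles}, we may also assume that the number of $2m$-cycles is between $b^{2m}/(8m)$ and $M:=b^{2m}/(2m)$. These cycles are vertex-disjoint by (E1). So the set $Y$ of their vertices satisfies $b^{2m}/4\le|Y|\le b^{2m}$. Let $X$ contain the vertex with the smallest name from each of them.

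We can test whether a vertex $w$ lies on a $2m$-cycle, and find that cycle, in time $O(b^m)$. Indeed, a breadth-first search that reads the lists of the vertices in $B_{m-1}(w)$ sees every edge of such a cycle. It meets at most one non-tree edge, since two of them, together with the tree paths to their ends, would violate (E1). So there is at most one cycle to inspect.

Let $j$ be the smallest integer with $b^j\ge n^{0.7}$. The sampler jumps to a vertex $y$ and tests every $w\in B_j(y)$. If no $2m$-cycle is found, it reports failure. Otherwise it returns the vertex with the smallest name on the cycles found, which belongs to $X$. The jump and the at most $b^{2m}$ names take time $O(n^{0.61})$, so the sampler runs in time $\tau=O(b^{j+m})$. For uniformly random $y$, by (E2), it succeeds with probability
\[
 \frac{|B_j(Y)|}{n}\ge p:=\frac{c\,b^{2m+j}}{4n}.
\]
Lemma~\ref{lem:rho} now applies, with a seed of length $o(n)$. Since
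\[
 \tau p^{-1}\sqrt{M\log n}=O\left(b^{j+m}\cdot\frac{n}{b^{2m+j}}\cdot b^m\sqrt{\frac{\log n}{m}}\right)=O\bigl(n\sqrt{\log d}\bigr),
\]
the proof of Theorem~\ref{thm:root} is complete.\qed

\section{Proof of Theorem~\ref{thm:complete}: Dense Case}\label{sc:complete-dense}

Let $d>n^\delta$. By Theorem~\ref{thm:lambda}, whp $(\lambda(\Gn)/d)^t<1/n$ for some constant $t$. Every entry of the $t$-th power of the adjacency matrix is then positive, so the diameter is bounded. Give the specified vertex its own colour and run CR. By Theorem~\ref{thm:CR}, whp all vertices have different colours after a bounded number of rounds, whichever vertex was specified.

In each round, one pass over the vertices in order of colour produces, for every vertex, the sorted list of the colours of its neighbours. We prefix each list with the colour of its vertex, sort the lists, and use their ranks as the new colours. This is invariant and takes time $O(nd)$ per round.\qed

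\section{Proof of Theorem~\ref{thm:complete}: Sparse Case}\label{sc:complete-sparse}

Let $3\le d\le n^\delta$. Here the diameter may be unbounded, so we cannot afford a full pass over the graph in every round of CR. We first number most of the vertices by their positions relative to random landmarks, and then refine only the remainder. We keep the assumptions on $\Gn$ and the integer $j$ from Section~\ref{sc:root-sparse}.

\subsection{Numbering Most Vertices}

Make $s=\lceil10^5n\ln d/b^j\rceil\le n^{0.31}$ independent jumps from the specified vertex, in total time $o(n)$. Let $z_1,\ldots,z_s$ be their ends. Up to an error $o(1)$ in total variation, these are independent uniformly random vertices. Give each vertex $v$ the list
\[
 L(v)=\{i\in[s]:\dist(z_i,v)=j\}.
\]
Breadth-first searches from $z_1,\ldots,z_s$ compute all the lists, each in increasing order, in time $O(sb^j)=O(n\log d)$. Sort the lists, and number the vertices with unique lists in the resulting order.

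\begin{lemma}\label{lem:most}
Whp at most $n/d^{52}$ vertices remain unnumbered.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:cycles}, whp there are at most $n^{0.01}$ cycles of length at most $2m+1$. Then $B_m(v)$ induces a tree for all but at most $n^{0.02}$ vertices $v$. Fix the graph and a vertex $v$ with this property, and put $K=10^4$.

By (E4), $|S_j(v)|\ge b^j/4$. So $|L(v)|$ is binomial with mean at least $25000\ln d$, and Chernoff's bound gives $\PP(|L(v)|<K)\le d^{-60}$. Given $L(v)$, the landmarks with indices in $L(v)$ are independent and uniform in $S_j(v)$. Let $u$ be at distance $k\ge1$ from $v$. If $L(u)=L(v)$, then all these landmarks lie in $B_j(u)$. By (E4), each does so with probability at most
\[
 b^{-k/2}+n^{-1/5000}\le\max\bigl\{b^{-k/3},\,11n^{-1/5000}\bigr\},
\]
where we used $b^{k/6}\ge1.1$. Hence, given that $|L(v)|\ge K$, the list of $v$ fails to be unique with probability at most
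\[
 \sum_{k\ge1}3b^kb^{-kK/3}+n\cdot11^Kn^{-2}\le d^{-60}.
\]
The expected number of unnumbered vertices is therefore at most $2nd^{-60}+n^{0.02}$.

Moving one landmark changes at most $6b^j$ lists, and so changes the number of unnumbered vertices by at most $12b^j\le n^{0.71}$. By McDiarmid's inequality, whp this number exceeds its expectation by at most $n^{0.9}$. The lemma follows.
\end{proof}

\subsection{Numbering the Remaining Vertices}

We proceed in rounds. Let $U$ be the current set of unnumbered vertices. The {\it signature} of $u\in U$ is the sorted, possibly empty, list of the numbers of its numbered neighbours. The vertices with unique signatures receive the next available numbers, in lexicographic order of their signatures. Writing numbers as two digits in base $\lfloor\sqrt n\rfloor+1$, we perform a round by radix sorting in time $O(d|U|+\sqrt n)$.

Let $U'\subseteq U$ be the set of vertices left after the round. Let $V$ be the set of vertices outside $U$ with a neighbour in $U'$, and put $f=e(U',V)\le d|U'|$. Every vertex of $U'$ shares its signature with another vertex of $U'$. So every vertex of $V$ has at least two neighbours in $U'$, and $|V|\le f/2$. Also, $2e(U)\ge d|U'|-f$. By Lemma~\ref{lem:most}, $|U\cup V|\le(d+1)|U|\le n/d^{50}$, so (E1) gives
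\[
 \frac{d|U'|+f}{2}\le e(U\cup V)\le1.1\left(|U|+\frac f2\right).
\]
It follows that $0.45d|U'|\le1.1|U|$, and hence $|U'|\le\frac{22}{27}|U|$. All vertices are thus numbered after $O(\log n)$ rounds, in total time $O(nd)$. Every step is invariant, so Theorem~\ref{thm:complete} is proved.\qed

\section{Proof of Lemma~\ref{lem:expansion}}\label{sc:expansion}

Let $k\le\max\{n^{0.9},n/d^{50}\}$ and $x\ge1$ be integers. By~\eqref{eq:inclusion}, the probability that some $k$ vertices span at least $k+x$ edges is at most
\[
 \binom nk\binom{\binom k2}{k+x}\left(\frac{2d}n\right)^{k+x}\le(e^2d)^k\left(\frac{ekd}{n}\right)^x\le d^{3k}\left(\frac{d^2k}{n}\right)^x .
\]
For $k\le n/d^{50}$ and $x=\lfloor k/10\rfloor+1$, this is at most $(d^{32}k/n)^x$. The sum of these bounds is $o(1)$, as one sees by treating $k\le\sqrt n$ and $k>\sqrt n$ separately. For $k\le n^{0.9}$ and $x=\lfloor k/(8m)\rfloor+1$, it is at most $(d^{24m+2}n^{-0.1})^x\le n^{-0.07x}$, and again the sum is $o(1)$. Thus whp (E1) holds and
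\begin{equation}\label{eq:sparse}
 e(U)\le(1+\eta)|U|\quad\text{whenever }|U|\le n^{0.9},\qquad\text{where }\eta=\frac1{8m}.
\end{equation}
We deduce the other three properties from~\eqref{eq:sparse}.

For (E2), let $U\ne\varnothing$ and write $B_i=B_i(U)$. Every edge meeting $B_i$ lies inside $B_{i+1}$. So, for $i<r$,
\[
 (1+\eta)|B_{i+1}|\ge e(B_{i+1})\ge d|B_i|-e(B_i)\ge(b-\eta)|B_i|.
\]
Hence $|B_r|\ge(1-2\eta)^rb^r|U|$. Since $r\le\ln n/\ln b\le2000(m+1)$, the factor $(1-2\eta)^r$ is bounded below by an absolute constant.

Now fix $u\ne v$. Take a breadth-first forest with roots $u$ and $v$ in which ties are resolved in favour of $u$. Level $i$ of the tree of $v$ is then $T_i=S_i(v)\setminus B_i(u)$. For $m\le i\le r$, let $x_i$ be the number of non-forest edges inside $B_i(\{u,v\})$. Let $U$ consist of $B_{i-m}(\{u,v\})$, the ends of these edges, and all their ancestors. Then $|U|\le6b^i\le n^{0.9}$, and
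\[
 |U|\le6b^{i-m}+2mx_i,\qquad e(U)\ge|U|-2+x_i .
\]
By~\eqref{eq:sparse}, $x_i\le8/3+b^{i-m}/m$. In particular, $x_m\le2$ and $x_i\le3b^{i-m}$.

A {\it stub} is an incidence between a vertex of the tree of $v$ and a non-forest edge. Let $y_i$ be the number of stubs at $T_i$. Then $\sum_{i<m}y_i\le4$, and $y_i\le6b^{i+1-m}$ for $m\le i<r$. We have $|T_1|=d-y_0$, and $|T_{i+1}|=b|T_i|-y_i$ for $i\ge1$. Therefore
\begin{equation}\label{eq:levels}
 |T_m|=db^{m-1}\left(1-\sum_{i<m}\frac{y_i}{db^i}\right),\qquad |T_r|\ge b^{r-m}\bigl(|T_m|-6r\bigr).
\end{equation}

To prove (E3), we first show that $T_m\ne\varnothing$. Otherwise the tree of $v$ has some number $t$ of vertices, all at levels less than $m$, and it has $dt-2(t-1)\ge t+2$ stubs. If $t\le2$, these stubs belong to different edges. If $t\ge3$, there are at least five of them. Both cases contradict $x_m\le2$.

So the tree contains a path $v=v_0,\ldots,v_m$ with $v_i\in T_i$. For $0\le i\le4$, consider the subtree rooted at $v_i$ with the subtree rooted at $v_{i+1}$ removed. These five pieces are disjoint, so one of them has no stub at any level less than $m$. In that piece, $v_i$ has a child other than $v_{i+1}$, and this child has $b^{m-i-1}\ge b^{m-5}$ descendants in $T_m$. Since $b^{m-5}=n^{\Omega(1)}$ and $r=O(\log n)$, property (E3) follows from~\eqref{eq:levels}.

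Finally, suppose that $B_m(v)$ induces a tree, and consider a stub at a level $i$ with $2i+2\le m$. The other end of its edge cannot lie in the tree of $v$, since that would create a cycle in $B_{i+1}(v)$. So it lies in the tree of $u$, at level at most $i+1$. This gives a path from $v$ to $u$, of length at most $2i+2$, on which this edge is the only non-forest edge. The tree induced by $B_m(v)$ contains at most one path from $v$ to $u$. Hence there is at most one such stub, and it contributes at most $b^{-(i+1)}\le b^{-\dist(u,v)/2}$ to the sum in~\eqref{eq:levels}. The other stubs contribute at most $4b^{-m/2}$ in total. Since $4b^{-m/2}+6rb^{-m}\le n^{-1/5000}$, property (E4) follows from~\eqref{eq:levels}.\qed

\end{document}
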